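\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Natural extensions of interval and dendrite maps]{A short proof of conjugacy between natural extensions of interval and dendrite maps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37E05, 37B45; Secondary 54F50}
\keywords{natural extension, inverse limit, dendrite, nowhere monotone map, pseudo-arc}

\begin{abstract}
Boro\'nski, Minc and \v{S}timac found a topologically mixing interval map whose inverse limit is the pseudo-arc and whose natural extension is, for every nondegenerate dendrite $D$, conjugate to that of a topologically mixing map of $D$. We give a short, self-contained proof of their theorem. We show that every nowhere monotone surjection of the interval factors through every dendrite. We then obtain a topologically exact, nowhere monotone map with the pseudo-arc as its inverse limit from convex combinations of piecewise linear maps and the Baire category theorem.
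\end{abstract}

\maketitle

\section{Introduction}

This paper is about maps of different spaces that have the same natural extension. The \emph{natural extension} of a map $f$ of a compact metric space $X$ is the homeomorphism $\sigma_f$ of the inverse limit $\varprojlim(X,f)$ that applies $f$ to each coordinate. One might expect it to retain some trace of the branching of $X$, at least when $f$ is mixing. Boro\'nski, Minc and \v{S}timac \cite{BMS}, who were led to this question by dendrite models of H\'enon and Lozi attractors, showed that for dendrites it need not retain any.

Their proof writes an interval map as $f=h\circ g$, with surjections $g:[0,1]\to D$ and $h:D\to[0,1]$, and takes $F=g\circ h$. The work is in two places. The factorization is obtained for maps with a quantitative \emph{small folds property}, by an induction with ten conditions that matches a system of nested intervals with a partial order on arcs of $D$. A suitable map with this property is then obtained by reopening and adjusting the construction of Minc and Transue \cite{MT}. We keep this plan, as well as the idea from \cite{BMS} of using a small fold of $f$ to cover a new arc of $D$, but we replace both arguments.

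In Section \ref{s:factor} we show that the factorization exists whenever the surjection $f$ is \emph{nowhere monotone} (Lemma \ref{l:factor}). No record of the earlier folds is needed. Connectedness guarantees that the approximations of $g$ stay onto, and the next fold is found at a nonisolated point of a level set. In Section \ref{s:map} we construct $f$ from scratch. The only perturbation used is a convex combination $(1-\epsilon)\varphi+\epsilon w$, where $w$ is crooked and oscillates rapidly (Lemma \ref{l:perturb}). It gives exactness, a crooked iterate and failure of monotonicity at the same time. The outcome is the main theorem of \cite{BMS}, which is contained in Theorem \ref{t:main} below.

\begin{theorem}[Boro\'nski, Minc and \v{S}timac]\label{t:intro}
There is a topologically mixing map $f:[0,1]\to[0,1]$ with the following property. Every nondegenerate dendrite $D$ admits a topologically mixing map $F:D\to D$ such that $\sigma_F$ is conjugate to $\sigma_f$, and both $\varprojlim(D,F)$ and $\varprojlim([0,1],f)$ are pseudo-arcs.
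\end{theorem}

The version of this result for several dendrites, also from \cite{BMS}, is Corollary \ref{c:many}. The proof quotes only textbook facts on continua, the Baire category theorem, and Bing's characterization of the pseudo-arc \cite{Bing}.

Several ingredients are known, although we include their proofs. Level sets of nowhere monotone functions were studied by Garg \cite{Garg}, and Proposition \ref{p:levels} belongs to that classical theory. The maps in Proposition \ref{p:crooked} are, up to parametrization, the simple crooked maps of Lewis and Minc \cite{LM}. The principle that iterating an exact map turns crookedness on a small scale into crookedness on a large scale is due to Minc and Transue \cite{MT}. \v{C}in\v{c} and Oprocha \cite{CO} combined the technique of \cite{MT} with Baire category, and proved that a generic Lebesgue measure-preserving interval map has the pseudo-arc as its inverse limit. For zigzag perturbations that produce exact maps, and for the genericity of exactness, see \cite{BCOT} and the recent generalization \cite{KKO}.

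\section{Preliminaries}\label{s:prelim}

All maps are continuous, and $I=[0,1]$. For a map $f:X\to X$, the space $\varprojlim(X,f)$ consists of the sequences $(x_0,x_1,\dots)$ in $X$ with $f(x_{i+1})=x_i$, and carries the product topology. We call $f$ \emph{topologically exact} if every nonempty open set $U$ satisfies $f^n(U)=X$ for some $n$, and hence for all large $n$. Such a map is \emph{topologically mixing}: for nonempty open sets $U$ and $V$, the set $f^n(U)$ meets $V$ for all large $n$. A surjection $\pi$ with $\pi\circ f=F\circ\pi$ is a \emph{semi-conjugacy} from $f$ to $F$, and a \emph{conjugacy} if it is a homeomorphism.

A \emph{continuum} is a nonempty compact connected metric space. It is \emph{hereditarily indecomposable} if, of any two intersecting subcontinua, one contains the other. Bing \cite{Bing} proved that every nondegenerate hereditarily indecomposable chainable continuum is homeomorphic to the \emph{pseudo-arc}. The inverse limit of a surjection of $I$ is a nondegenerate chainable continuum \cite[Chapter XII]{Nadler}.

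A \emph{dendrite} is a locally connected continuum $D$ in which any two points $x,y$ are joined by exactly one arc, denoted $xy$. Our dendrites are nondegenerate, and $d$ denotes the metric. An \emph{end point} of $D$ is a point that does not separate $D$.

Unless called open, an \emph{interval} is nonempty and closed, and may be a single point. We write $[a,b]$ for the interval with ends $a$ and $b$ in either order, $|A|$ for the length of $A$, and $\rho$ for the Hausdorff distance. Note that $\bigl||A|-|B|\bigr|\le2\rho(A,B)$ for intervals $A$ and $B$, and that $\rho(A,B)\le|B|-|A|$ if $A\subset B$. A piecewise linear map has finitely many pieces.

\section{Preliminary results on trees in a dendrite}\label{s:dendrite}

We use the following standard properties of a dendrite $D$; see \cite[Chapters VI, VIII and X]{Nadler}.
\begin{itemize}
\item[(D1)] $D$ has at least two end points, and no proper subcontinuum contains them all. An end point of $D$ that lies on an arc is an end of that arc.
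\item[(D2)] A subcontinuum $T$ contains $xy$ whenever $x,y\in T$. For $x\in D$ and $y\in T$, the first point of $xy$ that lies in $T$ does not depend on $y$. Sending $x$ to this point defines a continuous retraction $D\to T$, the \emph{first point map}.
\item[(D3)] The diameter of $xy$ tends to $0$ uniformly as $d(x,y)\to0$.
\end{itemize}

Let $e_0,e_1,\dots$ be a finite or infinite sequence of distinct end points that is dense in the set of all end points. For $n\ge1$ let
\[
T_n=e_0e_1\cup\dots\cup e_0e_n,
\]
and let $r_n:D\to T_n$ be the first point map. For $n\ge2$ put $p_n=r_{n-1}(e_n)$ and $A_n=p_ne_n$. The next proposition is a variant of \cite[10.27]{Nadler}.

\begin{proposition}\label{p:trees}
With this notation the following hold.
\begin{enumerate}
\item $T_n$ is the smallest subcontinuum containing $e_0,\dots,e_n$, and $D$ is the only subcontinuum containing every $e_j$.
\item $T_n=T_{n-1}\cup A_n$, $T_{n-1}\cap A_n=\{p_n\}$, and $p_n$ is not an end point of $D$.
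\item If $k<n$, then $r_k$ is constant on $A_n$. For each $x\in D$, the points $r_{n-1}(x)$ and $r_n(x)$ either coincide or both lie in $A_n$.
\item If the sequence $(e_j)$ is infinite, then $r_n$ tends uniformly to the identity.
\end{enumerate}
\end{proposition}

\begin{proof}
Statement (1) and the two equalities in (2) are immediate from (D1) and (D2). By (D1) we have $e_n\notin T_{n-1}$, so $p_n\ne e_n$. Since $p_n$ lies on both $e_ne_0$ and $e_ne_1$, it is interior to one of these arcs, and so it is not an end point. Statement (3) follows from $r_{n-1}(A_n)=\{p_n\}$ and the identities $r_k=r_k\circ r_m$ for $k\le m$. Finally, $\bigcup_n T_n$ is dense by (1), so $d(x,T_n)\to0$ uniformly in $x$. As $r_n(x)\in xy$ for every $y\in T_n$, (4) follows from (D3).
\end{proof}

\section{Factorization Lemma and nowhere monotone maps}\label{s:factor}

We first recall why a factorization is all that is needed.

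\begin{proposition}\label{p:swap}
Let $g:X\to Y$ and $h:Y\to X$ be maps of compact metric spaces, and put $f=h\circ g$ and $F=g\circ h$. Then $\sigma_f$ and $\sigma_F$ are conjugate. If $g$ is onto and $f$ is topologically exact, then $F$ is topologically exact.
\end{proposition}

\begin{proof}
We have $g\circ f=F\circ g$ and $h\circ F=f\circ h$. So $g$ and $h$, applied to each coordinate, give maps $\hat g$ and $\hat h$ between the two inverse limits, and $\hat g\circ\sigma_f=\sigma_F\circ\hat g$. Since $\hat h\circ\hat g=\sigma_f$ and $\hat g\circ\hat h=\sigma_F$ are homeomorphisms, so is $\hat g$. If $g$ is onto, then $F^n(U)=g(f^n(g^{-1}(U)))$ for all $U\subset Y$, which gives the last assertion.
\end{proof}

\begin{definition}
A map $f:I\to I$ is \emph{nowhere monotone} if it is neither nondecreasing nor nonincreasing on any nondegenerate interval. We denote by $G_f$ the set of all $y\in I$ such that $f^{-1}(y)$ has no isolated points.
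\end{definition}

A nowhere monotone map is constant on no nondegenerate interval, so its level sets are nowhere dense.

\begin{proposition}\label{p:levels}
If $f$ is nowhere monotone, then $G_f$ is residual in $I$.
\end{proposition}

\begin{proof}
Fix a countable base of $I$ consisting of relatively open intervals $J$, and let $S_J$ be the set of values that $f$ takes exactly once on $J$. These sets cover $I\setminus G_f$, so it suffices to show that they are nowhere dense. If an open set $V$ meets $S_J$, then $f(K)\subset V$ for some nondegenerate interval $K\subset J$. Since $f$ is not injective on $K$ and is nowhere constant, there are $u<t<v$ in $K$ with $f(u)=f(v)\ne f(t)$. The values strictly between $f(u)$ and $f(t)$ are taken at least twice on $K$. They form an open interval in $V\setminus S_J$.
\end{proof}

\begin{corollary}\label{c:param}
Let $f$ be nowhere monotone, let $A$ be an arc with ends $x$ and $x'$, and let $Q\subset A\setminus\{x,x'\}$ be countable. For any distinct $y,y'\in I$ there is a homeomorphism $\tau:A\to[y,y']$ with $\tau(x)=y$, $\tau(x')=y'$ and $\tau(Q)\subset G_f$.
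\end{corollary}

\begin{proof}
Identify $(A,x,x')$ with $(I,0,1)$, and put $\tau_\alpha(t)=y+(y'-y)t^\alpha$ for $\alpha>0$. For each $t\in Q$, the map $\alpha\mapsto\tau_\alpha(t)$ is a homeomorphism onto an open interval, so $\tau_\alpha(t)\in G_f$ for a residual set of $\alpha$. Some $\alpha$ belongs to all of these countably many sets.
\end{proof}

\begin{lemma}[Factorization Lemma]\label{l:factor}
For every nowhere monotone surjection $f:I\to I$ and every dendrite $D$ there are surjections $g:I\to D$ and $h:D\to I$ with $h\circ g=f$.
\end{lemma}

\begin{proof}
We use the notation of Section \ref{s:dendrite}. The countable set $P=\{p_2,p_3,\dots\}$ contains no $e_j$. We construct maps $g_n:I\to T_n$ and $h_n:T_n\to I$, and points $t_0,t_1,\ldots\in I$, such that
\begin{itemize}
\item[(a)$_n$] $h_n\circ g_n=f$,
\item[(b)$_n$] $h_n$ is finite-to-one and $h_n(P\cap T_n)\subset G_f$, and
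\item[(c)$_n$] $g_n(t_j)=e_j$ for $0\le j\le n$.
\end{itemize}
By Proposition \ref{p:trees}(1), the last condition implies that $g_n(I)=T_n$.

Corollary \ref{c:param} gives a homeomorphism $h_1:T_1\to I$ satisfying (b)$_1$. The map $g_1=h_1^{-1}\circ f$ is onto $T_1$, so we can choose $t_0$ and $t_1$.

Suppose that $g_{n-1}$ and $h_{n-1}$ have been constructed. Pick $t\in I$ with $g_{n-1}(t)=p_n$, and put $y=f(t)=h_{n-1}(p_n)\in G_f$. The closed set $f^{-1}(y)$ is nowhere dense and $t$ is not isolated in it. Hence there is a sequence of pairwise disjoint nonempty open intervals $(u,v)$, converging to $t$, such that $f(u)=f(v)=y$ and $f\ne y$ on $(u,v)$. Moreover, $g_{n-1}$ maps $f^{-1}(y)$ into the finite set $h_{n-1}^{-1}(y)$, so it equals $p_n$ at all points of $f^{-1}(y)$ near $t$. We can therefore choose $(u,v)$ in this sequence so that
\begin{itemize}
\item $g_{n-1}(u)=g_{n-1}(v)=p_n$,
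\item $(u,v)$ contains none of $t_0,\dots,t_{n-1}$, and
\item $f([u,v])$ and the sets $r_k(g_{n-1}([u,v]))$, $k<n$, have diameter less than $2^{-n}$.
\end{itemize}
We have $f([u,v])=[y,y']$ for some $y'\ne y$. By Corollary \ref{c:param} there is a homeomorphism $\tau:A_n\to[y,y']$ with $\tau(p_n)=y$, $\tau(e_n)=y'$ and $\tau(P\cap A_n)\subset G_f$. Define
\[
h_n=\begin{cases}\tau&\text{on }A_n,\\ h_{n-1}&\text{on }T_{n-1},\end{cases}
\qquad
g_n=\begin{cases}\tau^{-1}\circ f&\text{on }[u,v],\\ g_{n-1}&\text{on }I\setminus(u,v),\end{cases}
\]
and choose $t_n\in(u,v)$ with $f(t_n)=y'$. The formulas agree where their domains overlap, so both maps are continuous, and (a)$_n$--(c)$_n$ hold.

If the sequence $(e_j)$ ends with $e_n$, then $T_n=D$ and we are done. Otherwise we pass to the limit. Since $|h_n(A_n)|<2^{-n}$, Proposition \ref{p:trees}(3) shows that $h_n\circ r_n$ and $h_{n-1}\circ r_{n-1}$ differ by less than $2^{-n}$. So these maps converge uniformly to a map $h:D\to I$, which extends every $h_n$.

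Let $k<n$. On the interval $[u,v]$ used in step $n$, the map $r_k\circ g_n$ has the constant value $r_k(p_n)=r_k(g_{n-1}(u))$, again by Proposition \ref{p:trees}(3). Thus $r_k\circ g_n$ and $r_k\circ g_{n-1}$ differ by less than $2^{-n}$ everywhere on $I$. It follows that
\[
\sup_{t\in I}d(g_n(t),g_k(t))\le\sup_{x\in D}d(x,r_k(x))+2^{-k}\qquad\text{for all }n>k,
\]
because $g_k=r_k\circ g_k$. By Proposition \ref{p:trees}(4), the maps $g_n$ converge uniformly to a map $g:I\to D$. Then $h\circ g=\lim h\circ g_n=f$, and in particular $h$ is onto. The continuum $g(I)$ contains $g(t_j)=e_j$ for every $j$, so it equals $D$.
\end{proof}

\section{An exact nowhere monotone map on $[0,1]$ whose inverse limit is the pseudo-arc}\label{s:map}

\subsection{Crooked maps}
It is convenient to measure crookedness by lengths of images.

\begin{definition}
For a map $f:I\to\mathbb R$ let
\[
\kappa(f)=\sup\Bigl(|f(A\cup B)|-\max\bigl\{|f(A)|,|f(B)|\bigr\}\Bigr),
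\]
where the supremum is over all pairs of intersecting intervals $A,B\subset I$.
\end{definition}

The smaller $\kappa(f)$ is, the more crooked $f$ is. Clearly $\kappa$ is continuous in the uniform metric, and $\kappa(f\circ z)\le\kappa(f)$ for every map $z:I\to I$. The next proposition is the usual criterion for the pseudo-arc (compare \cite[Proposition 4]{MT}).

\begin{proposition}\label{p:pseudoarc}
If $f:I\to I$ is onto and $\inf_n\kappa(f^n)=0$, then $\varprojlim(I,f)$ is the pseudo-arc.
\end{proposition}

\begin{proof}
Let $K$ and $M$ be intersecting subcontinua of the inverse limit. Their projections $K_i$ and $M_i$ to the $i$th coordinate are intersecting intervals, with $K_i=f^n(K_{i+n})$ and $M_i=f^n(M_{i+n})$. Hence $|K_i\cup M_i|-\max\{|K_i|,|M_i|\}\le\kappa(f^n)$ for all $n$, and so one of $K_i$, $M_i$ contains the other. One of the two inclusions, say $K_i\subset M_i$, holds for infinitely many $i$. Since $M$ is closed, this gives $K\subset M$. So the inverse limit is hereditarily indecomposable, and Bing's theorem applies.
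\end{proof}

\begin{proposition}\label{p:crooked}
For each integer $k\ge1$ there is a piecewise linear map $c_k:I\to[0,k]$, without constant pieces, such that $c_k(0)=0$, $c_k(1)=k$ and $\kappa(c_k)\le1$.
\end{proposition}

\begin{proof}
Take $c_1(t)=t$ and $c_2(t)=2t$. For $k\ge3$, define $c_k(t)$ on the three consecutive thirds of $I$ by
\[
c_{k-1}(3t),\qquad k-1-c_{k-2}(3t-1),\qquad 1+c_{k-1}(3t-2).
\]
Only the bound on $\kappa$ needs proof. Let $A$ and $B$ be intersecting intervals, and let $C_1,C_2,C_3$ be the intersections of $C=A\cup B$ with the three closed thirds. If $c_k(C_i)=c_k(C)$ for some $i$, apply the induction hypothesis on $C_i$.

Suppose that there is no such $i$. The images of $C_1$ and $C_2$ are nested, since they have the same maximum $k-1$ if both are nonempty. Likewise the images of $C_2$ and $C_3$ are nested, having the same minimum $1$. So all three sets are nonempty, and their images are $[a,k-1]$, $[1,k-1]$ and $[1,b]$, where $0\le a<1$ and $k-1<b\le k$. One of $A$, $B$ contains $C_1$ or $C_3$, and its image is shorter than $c_k(C)=[a,b]$ by at most $1$.
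\end{proof}

\subsection{The construction}
Let $\mathcal P$ be the set of piecewise linear, topologically exact maps $\varphi:I\to I$ such that
\begin{equation}\label{e:thirds}
\varphi(1/3)=0\quad\text{and}\quad\varphi(2/3)=1.
\end{equation}
Any map of $I$ satisfying \eqref{e:thirds} sends every interval longer than $2/3$ onto $I$.

Let $z_N:I\to I$ be the zigzag map that is linear on each \emph{lap} $[i/N,(i+1)/N]$, with $z_N(i/N)=1$ for even $i$ and $z_N(i/N)=0$ for odd $i$. It satisfies \eqref{e:thirds} if $N$ is an odd multiple of $3$. Since $z_3^n$ maps each interval $[i/3^n,(i+1)/3^n]$ onto $I$, we have $z_3\in\mathcal P$.

\begin{lemma}\label{l:perturb}
For every $\varphi\in\mathcal P$ and $0<\epsilon<1$ there is $\psi\in\mathcal P$ such that
\begin{enumerate}
\item $|\psi(t)-\varphi(t)|\le\epsilon$ for all $t\in I$,
\item $\psi$ is not monotone on any interval of length $\epsilon$, and
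\item $\kappa(\psi^n)<\epsilon$ for some $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $L$ be a Lipschitz constant of $\varphi$. For an interval $A\subset I$ consider the interval
\[
\Phi(A)=\{(1-\epsilon)\varphi(t)+\epsilon y: t\in A,\ y\in I\}\subset I.
\]
Then $\Phi(A)\supset\varphi(A)$, $|\Phi(A)|\ge\epsilon$, and $\rho(\Phi(A),\Phi(B))\le L\rho(A,B)$. By exactness, a single iterate $\varphi^{n-1}$ maps all intervals of length $\epsilon$ onto $I$, since each of them contains one of finitely many fixed nondegenerate intervals. We fix this $n$. Then
\[
\Phi^n(A)=I\quad\text{for every interval }A\subset I.
\]

Now let $k$ be a large integer. Below, $O(1/k)$ denotes a quantity bounded in absolute value by $1/k$ times a constant that depends only on $L$ and $n$. The map $c=c_k/k$ is piecewise linear without constant pieces, so there is $s>0$ with $|c(A)|\ge s|A|$ for all intervals $A$. Choose an odd multiple $N$ of $3$ such that $N\ge k$ and $\epsilon sN/2\ge L+2$, and put
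\[
w=c\circ z_N,\qquad \psi=(1-\epsilon)\varphi+\epsilon w.
\]
The map $\psi:I\to I$ is piecewise linear and satisfies (1) and \eqref{e:thirds}. Its increments over consecutive laps are alternately $-\epsilon$ and $\epsilon$, up to an error of at most $L/N$. This gives (2) when $k$ is large. We also have $\kappa(w)\le1/k$, and
\begin{equation}\label{e:length}
\bigl||\psi(A)|-\epsilon|w(A)|\bigr|\le L|A|\quad\text{for every interval }A.
\end{equation}
Call an interval \emph{long} if its length is at least $2/N$, and \emph{short} otherwise.

\smallskip
\emph{Short intervals grow.} A short interval $A$ either contains a lap or lies in two adjacent laps. In both cases $|z_N(A)|\ge N|A|/2$. By \eqref{e:length} and the choice of $N$, we get $|\psi(A)|\ge2|A|$.

\smallskip
\emph{Long intervals follow $\Phi$.} Let $A$ be long. Clearly $\psi(A)\subset\Phi(A)$. On the other hand, $w$ maps every interval of length $2/N$ onto $I$. So for any $t\in A$ and $y\in I$ there is $t'\in A$ with $|t-t'|\le2/N$ and $w(t')=y$. Therefore $\rho(\psi(A),\Phi(A))\le2L/N$. In particular $|\psi(A)|\ge\epsilon-4L/N$, so for large $k$ the image of every long interval is long. Consequently
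\[
\rho(\psi^{j+1}(A),\Phi^{j+1}(A))\le 2L/N+L\rho(\psi^j(A),\Phi^j(A))
\]
for all $j\ge0$, and by induction
\begin{equation}\label{e:follow}
\rho(\psi^j(A),\Phi^j(A))=O(1/k)\quad\text{for long $A$ and }0\le j\le n.
\end{equation}
Taking $j=n$, we obtain
\begin{equation}\label{e:full}
|\psi^n(A)|=1-O(1/k)\quad\text{for long }A.
\end{equation}
For large $k$ this length exceeds $2/3$, so $\psi^{n+1}(A)=I$. Since every nondegenerate interval eventually becomes long, $\psi$ is exact. Thus $\psi\in\mathcal P$.

\smallskip
\emph{Proof of (3).} Let $A$ and $B$ be intersecting intervals, and write $A_j=\psi^j(A)$, $B_j=\psi^j(B)$ and $C_j=A_j\cup B_j$. It suffices to show that
\[
|C_n|-\max\{|A_n|,|B_n|\}=O(1/k).
\]
This is trivial if $A_n$ and $B_n$ are both short, and it follows from \eqref{e:full} if $A$ or $B$ is long. In the remaining case there is $m$, with $1\le m\le n$, such that $A_{m-1}$ and $B_{m-1}$ are short, while the longer of $A_m$ and $B_m$, say $A_m$, is long. Applying \eqref{e:length} to $A_{m-1}$, $B_{m-1}$ and $C_{m-1}$, we get
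\[
\rho(A_m,C_m)\le|C_m|-|A_m|\le\epsilon\kappa(w)+6L/N=O(1/k).
\]
Both $A_m$ and $C_m$ are long, so \eqref{e:follow} and the Lipschitz property of $\Phi$ give
\[
\rho(A_n,C_n)\le L^{n-m}\rho(A_m,C_m)+O(1/k)=O(1/k).
\]
Hence $|C_n|-|A_n|=O(1/k)$, as required.
\end{proof}

\begin{theorem}\label{t:map}
There is a topologically exact, nowhere monotone map $f:I\to I$ such that $\varprojlim(I,f)$ is the pseudo-arc.
\end{theorem}

\begin{proof}
The uniform closure $\overline{\mathcal P}$ of $\mathcal P$ is a nonempty complete metric space, and all its elements satisfy \eqref{e:thirds}. List the nondegenerate subintervals of $I$ with rational ends as $J_1,J_2,\dots$. Let $\mathcal U_i$ be the set of all $f\in\overline{\mathcal P}$ such that
\begin{itemize}
\item[(i)] $|f^m(J_i)|>2/3$ for some $m$,
\item[(ii)] $f$ is not monotone on $J_i$, and
\item[(iii)] $\kappa(f^n)<1/i$ for some $n$.
\end{itemize}
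Each of these conditions is open. Every map in $\mathcal P$ satisfies (i), so Lemma \ref{l:perturb}, applied with arbitrarily small $\epsilon$, shows that $\mathcal U_i$ is dense. By the Baire category theorem there is $f\in\bigcap_i\mathcal U_i$. This map is exact by (i) and \eqref{e:thirds}, and nowhere monotone by (ii). Its inverse limit is the pseudo-arc by (iii) and Proposition \ref{p:pseudoarc}.
\end{proof}

Since exact maps are mixing, the next theorem implies Theorem \ref{t:intro}.

\begin{theorem}\label{t:main}
Let $f$ be as in Theorem \ref{t:map}. For every nondegenerate dendrite $D$ there are surjections $g:I\to D$ and $h:D\to I$ with $h\circ g=f$. The map $F=g\circ h$ is topologically exact, $\sigma_F$ is conjugate to $\sigma_f$, and $\varprojlim(D,F)$ is the pseudo-arc.
\end{theorem}

\begin{proof}
Lemma \ref{l:factor} provides $g$ and $h$. Proposition \ref{p:swap} gives the exactness of $F$ and the conjugacy, which is in particular a homeomorphism of the inverse limits.
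\end{proof}

\begin{corollary}\label{c:many}
Any nondegenerate dendrites $D_1,\dots,D_k$ admit topologically exact maps $F_i:D_i\to D_i$ that are semi-conjugate to one another, have conjugate natural extensions, and have the pseudo-arc as their inverse limit.
\end{corollary}

\begin{proof}
Apply Theorem \ref{t:main} to each $D_i$, with the same $f$, to get $f=h_i\circ g_i$ and $F_i=g_i\circ h_i$. The surjection $g_j\circ h_i:D_i\to D_j$ is a semi-conjugacy, because
\[
(g_j\circ h_i)\circ F_i=g_j\circ f\circ h_i=F_j\circ(g_j\circ h_i).\qedhere
\]
\end{proof}

\begin{thebibliography}{9}

\bibitem{Bing} {\sc R. H. Bing}, {\it Concerning hereditarily indecomposable continua}, {\bf Pacific J. Math. 1} (1951), 43--51.

\bibitem{BCOT} {\sc J. Bobok, J. \v{C}in\v{c}, P. Oprocha, S. Troubetzkoy}, {\it Interval maps with dense periodicity}, arXiv:2402.05638.

\bibitem{BMS} {\sc J. Boro\'nski, P. Minc, S. \v{S}timac}, {\it On conjugacy of natural extensions of one-dimensional maps}, {\bf Ergodic Theory Dynam. Systems 43} (2023); arXiv:2110.11440.

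\bibitem{CO} {\sc J. \v{C}in\v{c}, P. Oprocha}, {\it Parametrized family of pseudo-arc attractors: physical measures and prime end rotations}, arXiv:2107.10347.

\bibitem{Garg} {\sc K. M. Garg}, {\it On level sets of a continuous nowhere monotone function}, {\bf Fund. Math. 52} (1963), 59--68.

\bibitem{KKO} {\sc K. Karasov\'a, M. Kowalewski, P. Oprocha}, {\it Topological exactness is generic among chain transitive maps}, arXiv:2612.05141.

\bibitem{LM} {\sc W. Lewis, P. Minc}, {\it Drawing the pseudo-arc}, {\bf Houston J. Math. 36} (2010), 905--934.

\bibitem{MT} {\sc P. Minc, W. R. R. Transue}, {\it A transitive map on $[0,1]$ whose inverse limit is the pseudoarc}, {\bf Proc. Amer. Math. Soc. 111} (1991), 1165--1170.

\bibitem{Nadler} {\sc S. B. Nadler, Jr.}, {\it Continuum Theory: An Introduction}, Monographs and Textbooks in Pure and Applied Mathematics 158, Marcel Dekker, New York, 1992.

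\end{thebibliography}

\end{document}
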